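\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
 {-3.5ex \@plus -1ex \@minus -.2ex}{2.3ex \@plus.2ex}%
 {\centering\normalfont\large\bfseries}}
\makeatother

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\noindent}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\cqd}{\hfill$\Box$}

\begin{document}

\title{An elementary proof of the maximality of subdiagonal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
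We give a short Hilbert space proof of Xu's theorem on the maximality of subdiagonal algebras. It rests on two orthogonal projections and the Hahn--Banach theorem. The assumptions on the modular group are never used, so the same proof applies to every subdiagonal algebra.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics subject classification:} 46L10, 46L52, 47L75.\\
{\it Key words and phrases:} Subdiagonal algebra, maximality, wandering vector, conditional expectation.}}

\section{Introduction}

Consider a von Neumann algebra $\M$, a von Neumann subalgebra $\D$, and a normal faithful conditional expectation $\E$ of $\M$ onto $\D$. By a {\it subdiagonal algebra} with respect to $\E$ we mean a $\sigma$-weakly closed subalgebra $\A\subset\M$ such that
\begin{enumerate}[(i)]
\item the $\sigma$-weak closure of $\A+\A^*$ is $\M$;
\item $\E(ab)=\E(a)\E(b)$ whenever $a,b\in\A$;
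\item $\A\cap\A^*=\D$.
\end{enumerate}
Such an algebra is {\it maximal} when it is the only subdiagonal algebra with respect to $\E$ that contains it. Put
$$\A_0=\A\cap\ker\E,\qquad
\B=\{x\in\M\ :\ \E(bx)=0\ \text{ for all } b\in\A_0\}.$$
By (ii), every subdiagonal algebra with respect to $\E$ that contains $\A$, including $\A$ itself, lies in $\B$. So $\A$ is maximal as soon as $\B\subset\A$.

Subdiagonal algebras are Arveson's non-commutative version of $H^\infty$, and he asked in \cite{ar} whether all of them are maximal. Exel \cite{ex} showed that this is so when $\E$ preserves a normal faithful tracial state. Ji, Ohwada and Saito \cite{jos} found that a maximal subdiagonal algebra is invariant under the modular group of each normal faithful state preserved by $\E$, and they asked about the converse. Xu \cite[Theorem 1.1]{xu} settled their question as follows.

\smallskip\n{\bf Xu's theorem.} {\em Suppose that $\M$ is $\sigma$-finite and has a normal faithful state $\f$ such that $\sigma_t^\f\circ\E=\E\circ\sigma_t^\f$ and $\sigma_t^\f(\A)\subset\A$ for all $t\in\mathbb R$. Then the subdiagonal algebra $\A$ is maximal.}

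\smallskip

Xu lifts $\A$ to a crossed product, approximates the crossed product by finite algebras using Haagerup's reduction theorem, and applies Exel's theorem in each of them. Labuschagne and Xu \cite{lx} extended this method from states to weights. The recent preprint \cite{auto} states the affirmative answer to Arveson's question in full generality, and priority for that statement belongs there. We have seen the statement in \cite{auto} but not its proof, so we can neither compare the two arguments in detail nor exclude some overlap.

Our purpose is to give a proof that needs no modular theory, crossed products, traces, unbounded operators or non-commutative $L^p$-spaces, and no earlier maximality theorem. We prove the following.

\begin{thm}\label{thm}
Let $\A$ be a subdiagonal algebra of $\M$ with respect to $\E$, and suppose that $\M$ has a normal faithful state $\f$. Then $\A=\B$. In particular, $\A$ is maximal.
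\end{thm}

\n{\bf Remark.} Nothing is assumed about $\sigma^\f$, so Theorem \ref{thm} contains both Xu's theorem and Exel's.

\smallskip

The idea is that $\A$ and $\B$ have the same closed orbit at a wandering vector. An arbitrary normal functional can be represented at a vector $\Omega\oplus\delta$, where $\Omega$ is wandering and $\delta$ is small. One projection then moves $\Omega\oplus\delta$ to a wandering vector in its own closed $\A$-orbit. The distance moved is at most $\|\delta\|$, however large $\Omega$ may be. Section 2 contains the two facts on wandering vectors, and section 3 deduces the theorem. In section 4 we remove the assumption that $\M$ has a normal faithful state.

\section{Wandering vectors}

All representations of $\M$ are unital and normal, and we write $y\xi$ for the action of $y\in\M$ on a vector $\xi$. The closed linear span of a set $S$ of vectors is denoted by $[S]$, and $\omega_{\xi,v}$ is the normal functional $y\mapsto\la y\xi,v\ra$. From (ii) and (iii) we have
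$$1\in\A,\qquad \A_0\A\subset\A_0,\qquad
\A+\A^*=\A+\A_0^*=\D+\A_0+\A_0^*.$$

As in \cite{bl}, a vector $\eta$ in a representation of $\M$ is called {\it wandering} if $\eta\perp\A_0\eta$. Scalar multiples and finite direct sums of wandering vectors are wandering. If $\f$ is a normal state, the GNS vector of $\f\circ\E$ is wandering, because $\E$ vanishes on $\A_0$.

The first lemma is a form of the familiar decomposition $L^2=H^2\oplus(H^2_0)^*$, which for subdiagonal algebras goes back to \cite{ar}.

\begin{lem}\label{lem1}
If $\eta$ is wandering and $x\in\B$, then $x\eta\in[\A\eta]$.
\end{lem}

\pf Let $\omega=\omega_{\eta,\eta}$. The positive normal functionals $\omega$ and $\omega\circ\E$ agree on $\D$. Both vanish on $\A_0$, hence on $\A_0^*$. So they are equal by (i). Consequently,
\begin{equation}\label{orth}
\la y\eta,b^*\eta\ra=\omega(\E(by))=0,\qquad y\in\B,\ b\in\A_0.
\end{equation}
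Let $\zeta$ be the component of $x\eta$ orthogonal to $[\A\eta]$. Since $\A\subset\B$, we have $\zeta\in[\B\eta]$, so $\zeta\perp\A_0^*\eta$ by \eqref{orth}. Thus $\omega_{\eta,\zeta}$ vanishes on $\A+\A_0^*$, and therefore on $\M$ by (i). As $\zeta\in[\M\eta]$, this forces $\zeta=0$. \cqd

\smallskip

The projection in the next lemma is the classical one of Helson and Lowdenslager \cite{helo}, which Arveson also used for factorization in \cite{ar}. The point here is to apply it to a direct sum, where it gives an estimate independent of $\Omega$.

\begin{lem}\label{lem2}
Let $\M$ be represented on $H$ and on $K$. Let $\Omega\in H$ be wandering, let $\delta\in K$ be arbitrary, and put $\xi=\Omega\oplus\delta$. Then $[\A\xi]$ contains a wandering vector $\eta$ with $\|\xi-\eta\|\le\|\delta\|$.
\end{lem}

\pf Let $P$ be the orthogonal projection of $H\oplus K$ onto $[\A_0\xi]$, and set $\eta=\xi-P\xi$. Then $\eta\in[\A\xi]$, so $\A_0\eta\subset[\A_0\xi]$. Since $\eta\perp[\A_0\xi]$, the vector $\eta$ is wandering. For $b\in\A_0$ we have
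$$\la b\xi,\Omega\oplus0\ra=\la b\Omega,\Omega\ra=0.$$
Hence $P(\Omega\oplus0)=0$, and $\xi-\eta=P(0\oplus\delta)$ has norm at most $\|\delta\|$. \cqd

\section{The proof}

We use one textbook fact about the predual: every $g\in\M_*$ can be written, in some representation, as
\begin{equation}\label{polar}
g=\omega_{\delta,w}\qquad\text{with}\quad\|\delta\|\le\|g\|,\quad\|w\|\le1.
\end{equation}
Indeed, the polar decomposition \cite[Theorem III.4.2]{tak} gives a normal state $\rho$ and a partial isometry $z\in\M$ with $g(y)=\|g\|\,\rho(yz)$ for all $y\in\M$. Take for $w$ the GNS vector of $\rho$, and put $\delta=\|g\|\,zw$.

\smallskip

\n{\it Proof of Theorem \ref{thm}.} Let $x\in\B$, and let $f\in\M_*$ vanish on $\A$. Since $\A$ is $\sigma$-weakly closed, the Hahn--Banach theorem reduces our task to proving $f(x)=0$. Fix $\e>0$.

Let $\Omega\in H$ be the GNS vector of the normal faithful state $\f\circ\E$. It is wandering and separating. The functionals $\omega_{\Omega,v}$, $v\in H$, therefore form a linear subspace of $\M_*$ that separates the points of $\M=(\M_*)^*$. Such a subspace is norm dense, so for some $v$
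\begin{equation}\label{approx}
\|f-\omega_{\Omega,v}\|\le\e,\qquad \Omega\ \text{ wandering}.
\end{equation}
Replacing $(\Omega,v)$ by $(t\Omega,v/t)$ for a large $t>0$, we may also assume $\|v\|\le1$. Applying \eqref{polar} to $f-\omega_{\Omega,v}$, we obtain $\delta$ and $w$ with $\|\delta\|\le\e$, $\|w\|\le1$ and
$$f=\omega_{\Omega,v}+\omega_{\delta,w}=\omega_{\xi,\,v\oplus w},
\qquad\text{where }\ \xi=\Omega\oplus\delta.$$
Since $f$ vanishes on $\A$, we have $v\oplus w\perp[\A\xi]$.

Lemma \ref{lem2} provides a wandering $\eta\in[\A\xi]$ with $\|\xi-\eta\|\le\e$. By Lemma \ref{lem1}, $x\eta\in[\A\eta]\subset[\A\xi]$, so $x\eta\perp v\oplus w$. Hence
$$|f(x)|=|\la x(\xi-\eta),\,v\oplus w\ra|\le\sqrt2\,\e\,\|x\|.$$
As $\e$ was arbitrary, $f(x)=0$. \cqd

\section{A generalization}

The state $\f$ served only to obtain \eqref{approx}. If all normal states are used together, no countability assumption is needed, and we recover the theorem stated in \cite{auto}.

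\begin{thm}\label{thmbis}
Let $\A$ be a subdiagonal algebra of an arbitrary von Neumann algebra $\M$ with respect to $\E$. Then $\A=\B$, and $\A$ is maximal.
\end{thm}

\pf Let $V\subset\M_*$ consist of all functionals $\omega_{\Omega,v}$ with $\Omega$ a wandering vector in some representation and $v$ any vector in the same space. Taking direct sums shows that $V$ is a linear subspace. If $y\in\M$ is annihilated by $V$, then $y\Omega=0$ for every wandering $\Omega$. Taking for $\Omega$ the GNS vector of $\f\circ\E$, we get $\f(\E(y^*y))=0$ for every normal state $\f$. So $y=0$, by the faithfulness of $\E$. Thus $V$ is norm dense in $\M_*$, which gives \eqref{approx}. From that point on, the proof of Theorem \ref{thm} applies without change. \cqd

\smallskip

Theorem \ref{thmbis} includes the extensions of Xu's theorem to weights in \cite[section 4]{xu} and \cite{lx}. Finally, maximality and the invariance theorem of \cite{jos} recalled in the introduction show that modular invariance is automatic.

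\begin{cor}
If $\A$ is subdiagonal with respect to $\E$ and $\f$ is a normal faithful state with $\f\circ\E=\f$, then $\sigma_t^\f(\A)=\A$ for all $t\in\mathbb R$.
\end{cor}

\end{document}
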